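# Reversing the cut tree of every inhomogeneous continuum random tree: sharp rate and uniform convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broutin and Wang proved that the partial shuffles of the Brownian continuum random tree converge, one distance at a time, to a transform that reverses the cut tree. We prove this for every inhomogeneous continuum random tree (ICRT). We determine the mean square error of the $k$-th partial shuffle up to absolute constants. We also show that the convergence is almost surely uniform over all pairs of points if and only if the tree is compact. This gives almost sure Gromov–Hausdorff–Prokhorov convergence, with a polynomial rate, for the Brownian tree and all stable trees.

## 1. Introduction

### 1.1 Previous results

The cut tree records the genealogy of the fragments of a tree that is cut at random. It has the same law as the original tree for the Brownian CRT [BM], for stable trees [D] and for ICRTs [BW2]. The following is known about reversing this transform.

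- Broutin and Wang [BW1, Theorem 3.2; Theorem 7 in the arXiv version] define partial shuffles $\Gamma_k$ of the Brownian CRT. They prove that each entry of the distance matrix $\Gamma_k$ converges almost surely, and that the limit satisfies $(G,\operatorname{shuff}G)\overset d=(\operatorname{cut}G,G)$. Their proof relies on Brownian scaling.
- In [BW2], extending [ABH], they obtain the complete reversal for finite $p$-trees. For ICRTs they reverse the isolation of a single point.
- Addario-Berry, Dieuleveut and Goldschmidt [ADG] reconstruct Brownian and stable trees almost surely from a cut tree enriched with "routings". Broutin, He and Wang [BHW] extend such reconstruction to ICRTs; see the account in [KT, Section 4].

Reconstruction from an enriched cut tree is therefore known, and I do not claim it. This paper concerns the convergence of the partial shuffles. To my knowledge, it was known only for the Brownian CRT, only entry by entry, and without a rate.

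### 1.2 Definitions

**The ICRT** [AP, CP]. Let $\theta=(\theta_0,\theta_1,\dots)$ be nonnegative, with $\theta_1\ge\theta_2\ge\cdots$, $\sum_{i\ge0}\theta_i^2=1$, and either $\theta_0>0$ or $\sum\theta_i=\infty$. Take the following independent Poisson processes.

- One has intensity $\theta_0^2$ on $\{(u,v):0\le v\le u\}$. Each of its points gives a *cutpoint* $u$ with *joinpoint* $v$.
- For each $i\ge1$, one has rate $\theta_i$ on $\mathbb R_+$ and points $\xi_{i,1}<\xi_{i,2}<\cdots$. Each $\xi_{i,j}$ with $j\ge2$ is a cutpoint with joinpoint $\xi_{i,1}$.

List the cutpoints as $Y_1<Y_2<\cdots$. Starting from $[0,Y_1]$, glue each segment $(Y_j,Y_{j+1}]$ at the joinpoint of $Y_j$. The completion $(G,d)$, rooted at $\rho=0$, is the ICRT. The Brownian CRT is the case $\theta_0=1$.

We use these standard facts [AP, CP, BR]. Branch points are dense in every segment. The mass measure $\mu$ has full support, has no atoms, and is carried by the leaves. The first $m$ segments have the law of the subtree spanned by $\rho$ and $m$ independent $\mu$-points, and also that of the subtree spanned by $m+1$ independent $\mu$-points.

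Put
$$\psi(t)=\tfrac12\theta_0^2t^2+\sum_{i\ge1}(e^{-\theta_it}-1+\theta_it),\qquad a_u=\frac{\psi^{-1}(u)}{u}.$$
The function $a_u$ decreases to $0$. Given $G$, let $(\eta_i)_{i\ge1}$ and $(V_i)_{i\ge1}$ be independent $\mu$-points, and set $\eta_0=\rho$.

**The cut tree** [BW2]. Cuts fall on $G$ as a Poisson process of intensity $dt\otimes(\theta_0^2\,\mathrm{length}+\sum_{i\ge1}\theta_i\delta_{\xi_{i,1}})$. Let $m_i(t)$ be the mass of the fragment containing $\eta_i$ at time $t$, and let $t_{ij}$ be the time at which $\eta_i$ and $\eta_j$ are separated. Then $\operatorname{cut}G$ is the rooted measured tree with sampled distance matrix
$$d_{\rm cut}(0,i)=\int_0^\infty m_i(t)\,dt,\qquad d_{\rm cut}(i,j)=\int_{t_{ij}}^\infty(m_i(t)+m_j(t))\,dt .$$

**The shuffles.** A *branch* with *base* $b$ is a component of $G\setminus\{b\}$ not containing $\rho$, where $b$ is a branch point. Give each of the countably many branches $B$ an independent *mark* $r(B)$ with law $\mu(\cdot\mid B)$.

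For distinct leaves $x,y$ we use the routing recursion of [ADG]. It is indexed by finite binary words $w$, and $o$ denotes the empty word. Start from $B_o=G$ and $(x_o,y_o)=(x,y)$. Let $b_w$ be the most recent common ancestor of $x_w$ and $y_w$. Let $B_{w0}\ni x_w$ and $B_{w1}\ni y_w$ be the corresponding branches with base $b_w$. Set
$$\begin{aligned}(x_{w0},y_{w0})&=(x_w,r(B_{w0})),& h_{w0}&=d(b_w,x_w),\\ (x_{w1},y_{w1})&=(r(B_{w1}),y_w),& h_{w1}&=d(b_w,y_w).\end{aligned}\tag{1}$$
Almost surely, this is well defined for $\mu\otimes\mu$-almost every $(x,y)$.

For a nonempty prefix-closed set $A$ of words, let $\partial A$ be the set of words outside $A$ whose parent is in $A$. Define
$$A_k=\{w:B_w\cap\{V_1,\dots,V_k\}\neq\emptyset\},$$
$$\gamma_k(x,y)=\sum_{w\in\partial A_k}h_w,\qquad \gamma_\infty(x,y)=\limsup_{m\to\infty}\sum_{|w|=m}h_w .\tag{2}$$
For $1\le k\le\infty$, let $\Gamma_k=(\gamma_k(\eta_i,\eta_j))_{i,j\ge1}$, with zero diagonal. The formula for $\gamma_\infty$ involves neither $\theta$ nor the $V_i$.

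In the Brownian case $\Gamma_k$ is the partial shuffle of [BW1], whose points $U_{k,i}$ and $\rho_k$ ($k\ge2$) are the marks of distinct branches. One convention deserves mention. When a piece of path that does not end at the root of its subtree is refined, we keep both its endpoints, as in Algorithm 4 of [BW1].

### 1.3 Results

Throughout, $c$ and $C$ denote positive absolute constants. In particular they do not depend on $\theta$.

**Theorem 1.** *The following hold for every $\theta$.*

**(a) Convergence and reversal.** *Almost surely each $A_k$ is finite and the limsup in (2) is a finite limit. Each entry of $\Gamma_k$ converges to that of $\Gamma_\infty$, almost surely and in $L^2$. Each $\Gamma_k$, $k\le\infty$, has the law of $(d(\eta_i,\eta_j))_{i,j\ge1}$, and so defines an ICRT $\operatorname{shuff}_kG$. Moreover,*
$$\big((d(\eta_i,\eta_j))_{i,j\ge0},\ \Gamma_\infty\big)\overset d=\big((d_{\rm cut}(i,j))_{i,j\ge0},\ (d(\eta_i,\eta_j))_{i,j\ge1}\big).\tag{3}$$
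*In particular, $\operatorname{shuff}G:=\operatorname{shuff}_\infty G$ satisfies $(G,\operatorname{shuff}G)\overset d=(\operatorname{cut}G,G)$.*

**(b) Sharp rate.** *For all $k\ge1$,*
$$c\,a_k\le \mathbb E\big[(\gamma_k(\eta_1,\eta_2)-\gamma_\infty(\eta_1,\eta_2))^2\big]\le C\,a_k .$$

**(c) Uniform convergence.** *Let $E_k=\sup_{i,j}|\Gamma_k(i,j)-\Gamma_\infty(i,j)|$. Then $E_k\to0$ almost surely if and only if $G$ is almost surely compact. In that case, almost surely for all large $k$,*
$$E_k\le C\Big((1+\operatorname{diam}\operatorname{shuff}G)\sqrt{a_k\log k}+\int_k^\infty a_u\frac{du}{u}\Big),\tag{4}$$
*and the Gromov–Hausdorff–Prokhorov (GHP) distance between $\operatorname{shuff}_kG$ and $\operatorname{shuff}G$ is at most $CE_k$.*

By Blanc-Renaudie [BR, Theorem 3.3], $G$ is almost surely compact if and only if $\int^\infty dt/\psi(t)<\infty$.

**Corollary 2.** *Let $G$ be the $\alpha$-stable tree with $1<\alpha<2$, or the Brownian CRT with $\alpha=2$. Its partial shuffles converge almost surely, uniformly and in the GHP sense, to a reversal of its cut tree, and*
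$$E_k=O\big(k^{-(\alpha-1)/(2\alpha)}\sqrt{\log k}\big)\quad\text{almost surely}.$$
*For the Brownian CRT, the $L^2$ error of an off-diagonal entry has exact order $k^{-1/4}$.*

The Brownian case of the almost sure convergence and of (3) is the theorem of [BW1]. Parts (b) and (c) are new even in that case. I do not know whether the factor $\sqrt{\log k}$ is needed.

In place of self-similarity, the proof uses the fact that a third random point of a $p$-tree splits a random path at a uniform position. This gives estimates that are uniform in $p$, and they pass to the limit.

## 2. Finite trees

Let $p$ be a probability with full support on a finite set, and let $\sigma^2=\sum_vp_v^2$. For a nonempty subset $B$, write $p_B=p(\cdot\mid B)$. A *rooted $p$-tree on $B$* has law proportional to
$$\prod_{v\in B}p_v^{\#\text{children of }v}=p_{\rm root}\prod_{v\in B}p_v^{\deg v-1}.\tag{5}$$
Thus **its root has law $p_B$ and is independent of the unrooted tree.**

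Let $M_B$ be the number of vertices on the path between two independent $p_B$-vertices of this tree. We write $M$ when $B$ is the whole set.

**Lemma 3.** *(i) Given $M_B$, the projection of a third independent $p_B$-vertex onto the path has a uniform position in $\{1,\dots,M_B\}$.*

*(ii) Each moment of $\sigma M$ is bounded uniformly in $p$.*

*Proof.* (i) The weight of the tree together with the two endpoints is $\prod_{v\in\rm path}p_v\prod_vp_v^{c(v)}$, where $c(v)$ counts children in the forest hanging from the path. It is unchanged when the path vertices are permuted together with their hanging trees.

(ii) By [CP], $\mathbb P(M\ge m)$ is the probability that $m$ independent $p$-samples are distinct. The number $Z$ of coinciding pairs has mean $\binom m2\sigma^2$ and variance at most $\mathbb EZ+m^3\sigma^3$. For $m=\lceil40/\sigma\rceil$, Chebyshev's inequality gives $\mathbb P(Z=0)\le1/2$. Using disjoint blocks of samples, we get $\mathbb P(M\ge jm)\le2^{-j}$. ∎

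### 2.1 Discrete shuffles

In the rest of Section 2, $G$ is a rooted $p$-tree on the whole set, and $x,y,V_1,V_2,\dots$ are independent $p$-vertices. Let $G_v$ be the set of descendants of $v$, including $v$. Give each non-root vertex $v$ an independent mark $r_v$ with law $p_{G_v}$.

Let $S_k$ consist of $V_1,\dots,V_k$ and their ancestors, and let $S_\infty$ be the whole set. Form $H_k$ by replacing the edge $\{\operatorname{parent}(v),v\}$ with $\{\operatorname{parent}(v),r_v\}$ for every non-root $v\in S_k$. By induction from the leaves, every $G_v$ is connected in $H_k$. Hence $H_k$ is a tree.

The cut tree of an unrooted tree $T$ is defined recursively. Pick a vertex with probability proportional to $p$ and make it the root. Remove it from $T$, and attach to it the cut trees of the remaining components.

The next lemma is from [BW2]. We include its short proof.

**Lemma 4.** *If $T$ is an unrooted $p$-tree, then $(G,H_\infty)\overset d=(\operatorname{cut}T,T)$, and $H_k\overset d=T$ for every $k$.*

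*Proof.* A pair $(g,t)$ is possible on either side exactly when the following holds: for every $v$, the set $g_v$ is connected in $t$, and removing $v$ splits it into the sets $g_u$, with $u$ a child of $v$. The pair then determines the marks. Its probability on the left is proportional to
$$\prod_vp_v^{\#\text{children of }v\text{ in }g}\prod_{u\ne\rm root}\frac{p_{r_u}}{p(g_u)}=\prod_vp_v^{\deg_tv-1}\prod_v\frac{p_v}{p(g_v)},$$
which is its weight on the right.

Now condition on $V_1,\dots,V_k$, the tree on $S_k$, the marks of the vertices of $S_k$, and the vertex sets and parents of the subtrees hanging from $S_k$. These subtrees are independent rooted $p$-trees, and in $H_k$ they are attached by their roots. In $H_\infty$ each is replaced by its complete shuffle and attached by an independent mark. By the first assertion and (5), the two conditional laws agree. ∎

Run recursion (1) in $G$, with the sets $G_v$ as branches. Set $B_{w0}=\emptyset$ if $x_w=b_w$, and $B_{w1}=\emptyset$ if $y_w=b_w$. Empty sets have empty descendants.

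For nonempty $B_w$, let $h_w$, $g_w$ and $\ell_w$ be the numbers of vertices on the following paths:

- $h_w$: the $G$-path from the root of $B_w$ to the endpoint inherited from the parent word (to $x$ if $w=o$);
- $g_w$: the $G$-path from $x_w$ to $y_w$;
- $\ell_w$: the $H_\infty$-path from $x_w$ to $y_w$.

This agrees with (1), and $g_w=1+h_{w0}+h_{w1}$. All three numbers are $0$ when $B_w$ is empty.

In $H_k$ and in $H_\infty$, the vertex $b_u$ is joined to each nonempty $B_{ui}$ by a single edge. This edge ends at the mark of $B_{ui}$, except in $H_k$ when $ui\notin A_k$. In that case it ends at the root of $B_{ui}$, and this subtree is unmodified.

So in both trees the path from $x$ to $y$ consists of *pieces* indexed by $w\in\partial A_k$ in lexicographic order, separated by the vertices $b_u$, $u\in A_k$. Piece $w$ has $h_w$ vertices in $H_k$ and $\ell_w$ vertices in $H_\infty$. Write $L_k=L_k(x,y)$ for the number of vertices on the $H_k$-path. Then
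$$L_k=|A_k|+\sum_{w\in\partial A_k}h_w,\qquad L_\infty=|A_k|+\sum_{w\in\partial A_k}\ell_w .\tag{6}$$
Put $A_\infty=\bigcup_kA_k$. Telescoping gives, for $k\le\infty$,
$$L_k=g_o+\sum_{m\ge1}Z_{m,k},\qquad Z_{m,k}=\sum_{w\in A_k,\ |w|=m}(g_w-h_w).\tag{7}$$

### 2.2 Branching and contraction

The *data* of $w$ are the rooted tree on $B_w$, the points $x_w,y_w$, and the marks of the non-root vertices of $B_w$. For a finite nonempty prefix-closed set $A$, let $\mathcal F_A$ be generated by the $V_i$ and by the vertex sets $B_w$, $w\in A\cup\partial A$.

**Lemma 5.** *Given $\mathcal F_A$, the data of the words $w\in\partial A$ with $B_w\neq\emptyset$ are independent. Each has the law of the data of $o$, with $p$ replaced by $p_{B_w}$. In particular, each of $h_w,g_w,\ell_w$ has the conditional law of $M_{B_w}$.*

*Proof.* First let $A=\{o\}$. For nonempty $B,B'$, the event $\{B_0=B,\ B_1=B'\}$ says that $B,B'$ are the descendant sets of two siblings, that $x\in B$, and that $y\in B'$. It puts no constraint on the rooted trees on $B$ and $B'$, and the weight (5) factorises. The marks of their roots supply the second independent point in each set.

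If one of the sets is empty, the argument is the same, with $x$ or $y$ as the parent. Induction on $|A|$ gives the general case. The last assertion follows from (5) and Lemma 4. ∎

Since $\{A_k=A\}\in\mathcal F_A$, the lemma also applies to the random set $A_k$. We write $\mathcal G_k$ for the corresponding $\sigma$-field.

**Lemma 6.** *For $m\ge1$, we have $\mathbb E\sup_kZ_{m,k}^2\le8\,(2/3)^m\,\mathbb EM^2$.*

*Proof.* The vertex $b_w$ is the projection of the root of $B_w$ onto the path from $x_w$ to $y_w$. By Lemmas 3 and 5, given $B_w\neq\emptyset$ and $g_w$, each of $h_{w0},h_{w1}$ is uniform on $\{0,\dots,g_w-1\}$. Hence
$$\mathbb E[h_{w0}^2+h_{w1}^2]\le\tfrac23\mathbb Eg_w^2=\tfrac23\mathbb Eh_w^2,\qquad\text{so}\qquad\sum_{|w|=m}\mathbb Eh_w^2\le(2/3)^m\,\mathbb EM^2 .$$

Condition on $\mathcal F_A$ with $A=\{w:|w|<m\}$. The variables $g_w-h_w$, $|w|=m$, are then independent and centred, and the order in which these words enter $A_k$ is fixed. Doob's inequality and $(g_w-h_w)^2\le g_w^2+h_w^2$ give the claim. ∎

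**Lemma 7.**
$$\tfrac16\,\mathbb E\sum_{w\in\partial A_k}(h_w^2-1)\le\mathbb E(L_k-L_\infty)^2\le2\,\mathbb E\sum_{w\in\partial A_k}h_w^2 .$$

*Proof.* Work given $\mathcal G_k$. By (6), $L_k-L_\infty$ is the sum of the independent centred variables $h_w-\ell_w$. The upper bound follows from $(h_w-\ell_w)^2\le h_w^2+\ell_w^2$.

For the lower bound, let $B_w$ be nonempty. Its mark is independent of the rest of the data of $w$, and the rest determines $h_w$. Resample this mark to obtain $\ell_w'$. Then $\mathbb E(h_w-\ell_w)^2\ge\frac12\mathbb E(\ell_w-\ell_w')^2$.

In $H_\infty$, project the inherited endpoint onto the path between the two marks. By Lemmas 3 and 4, $\ell_w-\ell_w'$ has the law of $2I-M_{B_w}-1$, with $I$ uniform on $\{1,\dots,M_{B_w}\}$. Its second moment is $\mathbb E(M_{B_w}^2-1)/3$. ∎

### 2.3 Comparison with the gaps of one path

In an unrooted $p$-tree $T$, project $V_1,\dots,V_k$ onto the path from $x$ to $y$, which has $M$ vertices. Let $K$ be the number of distinct projections. Deleting them leaves $K+1$ possibly empty *gaps*, with $e_0,\dots,e_K$ vertices.

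**Lemma 8.** *We have $\mathbb E|A_k|\le3\,\mathbb EK\le3k$. Moreover, there is a coupling in which*
$$\sum_{w\in\partial A_k}h_w=M-|A_k|\quad\text{and}\quad\sum_{w\in\partial A_k}\varphi(h_w)\le\sum_{j=0}^K\varphi(e_j)$$
*for every convex nondecreasing $\varphi$ on $\mathbb R_+$ with $\varphi(0)=0$.*

*Proof.* We split the path in place, as in Aldous's recursive decomposition [A]. Let $P_o$ be the whole path. Given a nonempty subpath $P_w$, let $B_w'$ be the set of vertices of $T$ whose projection lies in $P_w$. Sample $z_w$ from $p_{B'_w}$ and delete its projection $b_w'$. This leaves a left subpath $P_{w0}$ and a right subpath $P_{w1}$.

The first step is exactly the first step of Lemma 5 for $T$ rooted at $z_o$. So, given $B_0'$ and $B_1'$, these sets carry independent rooted $p$-trees, whose roots are the new ends of $P_0$ and $P_1$. By (5), each is an unrooted $p$-tree in which the two ends of the subpath are independent samples.

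By induction, $(B_w')$ branches with the same law as $(B_w)$. Also, given the sets indexed by $A\cup\partial A$, the sizes $|P_w|$, $w\in\partial A$, are independent with the laws of $M_{B_w'}$. Define $A_k'$ from $(B'_w)$ as $A_k$ was defined from $(B_w)$. Then
$$\big(A_k',(|P_w|)_{w\in\partial A_k'}\big)\overset d=\big(A_k,(h_w)_{w\in\partial A_k}\big).$$
The subpaths $P_w$, $w\in\partial A'_k$, are disjoint, and each lies in a gap. Together they miss exactly $|A_k'|$ vertices of the path. Since $\varphi$ is nondecreasing and superadditive, this is the required coupling.

To bound $\mathbb E|A_k|$, fix $w$. Condition on $B'_w$ and on the first index $i$ with $V_i\in B'_w$. The two ends of $P_w$, the point $z_w$ and the point $V_i$ are then four independent $p_{B'_w}$-vertices of a $p$-tree on $B_w'$.

If $V_i\in B'_{w0}$, the path from the left end to $V_i$ is disjoint from the path from the right end to $z_w$. At most one of the three pairings of four vertices in a tree gives disjoint paths. So this event has probability at most $1/3$, and the same holds for $V_i\in B'_{w1}$.

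Hence $V_i$ projects onto $b_w'$ with probability at least $1/3$. We have $w\in A_k'$ exactly when $i\le k$, and the vertices $b'_w$ are distinct. Summing over $w$ gives $\mathbb E|A_k'|/3\le\mathbb EK$. ∎

## 3. Proof of Theorem 1(a)

Choose ranked probabilities $p^n$ with $\sigma_n\to0$ and $p_i^n/\sigma_n\to\theta_i$ for all $i\ge1$. For example, normalise the positive numbers among $\theta_1,\dots,\theta_n$ and $n$ copies of $\theta_0/\sqrt n$. Let $T^n$ be a $p^n$-tree and let $(\eta_i^n)_{i\ge1}$ be independent $p^n$-vertices. We use two published limit theorems.

**(S1)** ([CP]; see [AMP, Proposition 1].) For each $m$, the subtree spanned by the root and $\eta_1^n,\dots,\eta_m^n$, with lengths multiplied by $\sigma_n$, converges in law to the corresponding subtree of the ICRT. This is joint convergence of the shape, in the discrete topology, and of the edge lengths.

**(S2)** ([BW2, Sections 3 and 5], in distance-matrix form.) Let $\eta_0^n$ be the root of $\operatorname{cut}T^n$. Then
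$$\big((\sigma_nd_{\operatorname{cut}T^n}(\eta^n_i,\eta^n_j))_{i,j\ge0},\ (\sigma_nd_{T^n}(\eta_i^n,\eta_j^n))_{i,j\ge1}\big)$$
converges in law to the right-hand side of (3).

Fix finitely many pairs $(\eta_i,\eta_j)$ and run their recursions to a fixed depth. Generate each mark when it is first needed, by reading fresh independent sample points until one falls in the branch.

Whether a point lies in a given branch, and whether two branches coincide, depend only on the shape of the rooted tree spanned by the points involved. The procedure is therefore the same in the discrete and continuum trees. In the continuum it reads finitely many points almost surely, because branches have positive mass. By (S1), the rescaled $h_w$ and the indicators of $\{w\in A_k\}$ converge in finite-dimensional distributions, jointly with the distance matrix of the tree.

In the continuum, put $g_w=h_{w0}+h_{w1}$ and define $Z_{m,k}$ as in (7). Fatou's lemma, monotone convergence, and Lemmas 3, 6 and 8 give
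$$\mathbb E|A_k|\le3k,\qquad\mathbb E\sup_kZ_{m,k}^2\le C(2/3)^m .$$
So $A_k$ is finite and $\sum_m\sup_k|Z_{m,k}|$ belongs to $L^2$. Telescoping gives
$$\gamma_k(x,y)=d(x,y)+\sum_{m\ge1}Z_{m,k},\qquad\sum_{|w|=m+1}h_w=d(x,y)+\sum_{j=1}^mZ_{j,\infty}.$$
The second identity shows that the limit in (2) exists and equals $d(x,y)+\sum_mZ_{m,\infty}$.

Every branch contains some $V_i$, so for each $m$ we have $Z_{m,k}=Z_{m,\infty}$ once $k$ is large. By dominated convergence, $\gamma_k\to\gamma_\infty$ almost surely and in $L^2$.

Truncating these series at depth $m$ costs $O((2/3)^{m/2})$ in $L^2$. The same holds for the rescaled series (7), uniformly in $n$ and in $k\le\infty$. Consequently, for the sampled distance matrices,
$$\big(\sigma_nd_{G^n},\ \sigma_nd_{H_k^n},\ \sigma_nd_{H_\infty^n}\big)\Longrightarrow(d,\Gamma_k,\Gamma_\infty).\tag{8}$$
Lemma 4 and (S1) now identify the law of each $\Gamma_k$. Lemma 4 and (S2) give (3). The tree $\operatorname{shuff}_kG$ is the completion of $(\mathbb N,\Gamma_k)$, equipped with the limit of the empirical measures. ∎

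## 4. Gap estimates and proof of Theorem 1(b)

The function $\psi'$ is concave, $\psi'(0)=0$, and $e^{-t}\le\psi''(t)\le1$. Hence, for $t\ge0$ and $k\ge1$,
$$\psi'(t)\le t,\qquad\psi(t)\le t\psi'(t)\le2\psi(t),\qquad\sqrt{2/k}\le a_k\le2.\tag{9}$$
Let $D=Y_1$. Its hazard rate at $t$ is $\theta_0^2t+\sum_{i\ge1}\theta_i^2t/(1+\theta_it)$, which lies between $t/(1+t)$ and $t$. Therefore
$$e^{-t^2/2}\le\mathbb P(D>t)\le(1+t)e^{-t},\qquad1\le\mathbb ED\le2.\tag{10}$$

Let $J$ be the set of joinpoints of $Y_1,\dots,Y_k$. In this section, $K=|J\cap[0,D]|$, and $e_0,\dots,e_K$ are the lengths of the successive gaps that $J$ leaves in $[0,D]$. By (S1), $(D,K,(e_j))$ is the limit in law of the discrete $(\sigma_nM,K,(\sigma_ne_j))$ of Section 2.3. Put
$$\kappa=\frac1{8a_k},\qquad q=\frac{\sqrt e}{2}<1.$$

**Lemma 9.**

1. $\mathbb EK\le C/a_k$.
2. $\mathbb E\sum_je_j^2\le Ca_k$.
3. $\mathbb P(e_0>t)\le e^{-\kappa t}+q^k$ for $0\le t\le\kappa$.
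4. If $1\le s\le\kappa/16$ and $\lambda=\sqrt{s\kappa}$, then
$$\mathbb P\Big(\sum_j\log\cosh(\lambda e_j)\ge s(3+2D)\Big)\le2\kappa e^{-s}+q^k .$$

*Proof.* Let $N(t)$ be the number of cutpoints in $[0,t]$, and let $J(t)$ be the set of their joinpoints. If $P$ is Poisson with mean $u$, then $X=(P-1)_+$ satisfies
$$\mathbb EX=e^{-u}-1+u,\qquad\operatorname{Var}X\le u(1-e^{-u}),\qquad\mathbb E2^X=\cosh u\le e^{2\mathbb EX}.$$
The last inequality follows by integrating $\tanh u\le2(1-e^{-u})$. By independence,
$$\mathbb EN(t)=\psi(t),\qquad\operatorname{Var}N(t)\le2\psi(t),\qquad\mathbb E2^{N(t)}\le e^{2\psi(t)}.$$

*Part 1.* Take $t=\psi^{-1}(2k)$. Then $\mathbb P(N(t)<k)\le4/k$. Since $K\le k$, it follows that $\mathbb EK\le4+\mathbb E|J(t)\cap[0,D]|$.

By the compensation formula, the planar process contributes $\theta_0^2\int_0^t\mathbb E[D\wedge u]\,du\le\theta_0^2t\,\mathbb ED$ to the last expectation. The event $\{\xi_{i,1}\le D\}$ has probability at most $\theta_i\mathbb ED$, by optional stopping, and it is independent of $\xi_{i,2}-\xi_{i,1}$. So process $i$ contributes at most $\theta_i(1-e^{-\theta_it})\mathbb ED$. Altogether, by (9) and (10),
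$$\mathbb EK\le4+\psi'(t)\,\mathbb ED\le4+8/a_k\le16/a_k.$$

*A void probability.* Now take $t=\psi^{-1}(k)/4$ and $\Omega=\{N(t)\le k\}$. Convexity gives $\psi(t)\le k/4$, so $\mathbb P(\Omega^c)\le q^k$. Concavity of $\psi'$ and (9) give $t\ge\psi'(t)\ge2\kappa$. For a Borel set $I\subset[0,\kappa]$,
$$\begin{aligned}\mathbb P(J(t)\cap I=\emptyset)&=e^{-\theta_0^2\int_I(t-v)dv}\prod_{i\ge1}\Big(1-\int_I\theta_i(e^{-\theta_iv}-e^{-\theta_it})\,dv\Big)\\&\le\exp\Big(-\int_I(\psi'(t)-\psi'(v))\,dv\Big).\end{aligned}$$
On $\Omega$ we have $J(t)\subset J$. Since $\psi'(v)\le\kappa$ on $I$,
$$\mathbb P(\Omega,\ J\cap I=\emptyset)\le e^{-\kappa|I|}.\tag{11}$$
Part 3 follows at once.

*Part 2.* We have $\sum_je_j^2=2\iint_{0<u<v<D}\mathbf 1\{J\cap(u,v)=\emptyset\}\,du\,dv$. By Cauchy–Schwarz, (10) and (11), its expectation on $\Omega\cap\{D\le\kappa\}$ is at most
$$2\int_0^\kappa\mathbb P(D>v)^{1/2}\int_0^ve^{-\kappa(v-u)/2}\,du\,dv\le C/\kappa.$$
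Off this event use $\sum_je_j^2\le D^2$. The contribution is at most $\mathbb ED^3/\kappa+(\mathbb ED^4)^{1/2}q^{k/2}$, which is at most $Ca_k$ by (9).

*Part 4.* Use the identity
$$\cosh(\lambda z)=1+\iint_{0<u<v<z}\lambda^2\cosh(\lambda(v-u))\,du\,dv$$
in each gap, and expand the product over the gaps. The term of order $m$ is at most $1/m!$ times the corresponding integral over $m$-tuples of disjoint subintervals of $[0,D]$ that avoid $J$. Note that $\lambda\le\kappa/4$. For an integer $1\le R\le\kappa$, (11) gives
$$\mathbb E\Big[\prod_j\cosh(\lambda e_j);\ \Omega,\ D\le R\Big]\le\sum_{m\ge0}\frac1{m!}\Big(\frac{R\lambda^2}{\kappa-\lambda}\Big)^m\le e^{2Rs}.$$

On $\{R-1<D\le R\}$ we have $s(3+2D)\ge s+2Rs$. By Markov's inequality, each such $R$ contributes at most $e^{-s}$ on $\Omega$. Finally, $\mathbb P(D>\kappa-1)\le\kappa e^{1-\kappa}\le\kappa e^{-s}$. ∎

*Proof of Theorem 1(b).* Fix $k$ and let $n\to\infty$. Lemma 3(ii) supplies the uniform integrability needed below, since $L_k$ and $L_\infty$ have the law of $M$, and $\sum_je_j^2\le M^2$.

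By (8) and Lemmas 7 and 8, the mean square error is at most $2\,\mathbb E\sum_je_j^2\le Ca_k$.

For the lower bound, $|\partial A_k|=|A_k|+1$. In the discrete tree, Cauchy–Schwarz therefore gives
$$\mathbb E\sum_{w\in\partial A_k}h_w^2\ge\frac{(\mathbb EM-\mathbb E|A_k|)^2}{\mathbb E|A_k|+1}.$$
Multiply by $\sigma_n^2$ and use $\mathbb E|A_k|\le3\mathbb EK\le3k$. By Lemma 7, the limiting mean square error is at least
$$\frac{(\mathbb ED)^2}{6(3\mathbb EK+1)}\ge c\,a_k.\qquad∎$$

## 5. Proof of Theorem 1(c)

We return to finite trees. For a vector $z=(z_w)_{w\in\partial A_k}$, write $|z|=\sum_wz_w$. Let $\|z\|$ be the largest absolute value of an initial partial sum, in lexicographic order. For a pair of vertices, put
$$W(x,y)=\max\Big(\|h-\ell\|,\ \max_{w\in\partial A_k}h_w,\ \max_{w\in\partial A_k}\ell_w\Big).$$

### 5.1 Reduction to finitely many pairs

**Lemma 10.** *Fix at least two reference vertices, and let $W^*$ be the maximum of $W$ over pairs of them. Suppose that in each of $H_k$ and $H_\infty$, both $x$ and $y$ are within distance $\delta$ of the subtree spanned by the reference vertices. Then*
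$$|L_k(x,y)-L_\infty(x,y)|\le6W^*+2\delta+2 .$$

*Proof.* Call the edges $\{\operatorname{parent}(v),r_v\}$ with $v\in S_k$ *shared*. Deleting them from $H_k$ or from $H_\infty$ leaves the same vertex sets, which we call *blocks*. Each block is a vertex of $S_k$ together with the subtrees hanging from it outside $S_k$. Contracting the blocks gives the same tree $Q$ in both cases.

Consider the path between two reference vertices. By the description preceding (6), its shared edges split it into portions indexed by $u\in A_k$. Portion $u$ consists of $b_u$ and the pieces indexed by the children of $u$ in $\partial A_k$. This has two consequences.

- In either tree, a reference path has at most $2W^*+1$ vertices in any one block.
- Between two given shared edges of a reference path, the vertex counts in the two trees differ by at most $2W^*$.

Let $Q_0\subset Q$ be spanned by the blocks of the reference vertices. The $Q$-path from $x$ to $y$ meets $Q_0$ in a possibly empty subpath $\pi$, which lies in the $Q$-path of some reference pair. In the blocks of $\pi$ other than its ends, the path from $x$ to $y$ coincides with this reference path, in each tree. These blocks contribute at most $2W^*$ to the difference.

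We count the remaining vertices of the path in either tree. At most $2\delta$ lie outside the subtree spanned by the reference vertices. The others lie on a single reference path and in an end block of $\pi$, so there are at most $4W^*+2$ of them. The two remaining counts thus both lie in $[0,4W^*+2\delta+2]$, which proves the lemma. ∎

### 5.2 Concentration for one pair

**Lemma 11.** *Fix $k$, let $1\le s\le\kappa/16$, and put $\varepsilon=\sqrt{s/\kappa}$. For two independent $p^n$-vertices,*
$$\limsup_{n\to\infty}\mathbb P\big(\sigma_nW>C\varepsilon(1+\sigma_nL_\infty)\big)\le C(\kappa e^{-s}+q^k).$$

*Proof.* Multiply $h$ and $\ell$ by $\sigma_n$. Given $\mathcal G_k$, let $h'$ be a copy of $h$ independent of $(h,\ell)$. By Lemma 5, the vectors $h,\ell,h'$ have the same conditional law, with independent coordinates.

Put $\lambda=\sqrt{s\kappa}=s/\varepsilon$ and $f(u)=\log\cosh(\lambda u)$. Apply Lemma 8, Lemma 9(4) and (S1), noting that $\sigma_n|A_k|\to0$ in probability. Outside an event of probability at most $3(2\kappa e^{-s}+q^k)+o(1)$,
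$$\sum_wf(z_w)\le s(3+2|z|)\qquad\text{for }z=h,\ell,h'.\tag{12}$$

Let $z$ be $h$ or $\ell$. The differences $z_w-h_w'$ are conditionally independent and symmetric. Given also their absolute values, the partial products of
$$\exp\big(\pm\lambda(z_w-h'_w)-f(z_w-h'_w)\big)$$
form two nonnegative martingales of mean one. By the maximal inequality, outside an event of probability at most $2e^{-s}$,
$$\lambda\|z-h'\|\le s+\sum_wf(z_w-h_w')\le s+\sum_wf(z_w)+\sum_wf(h_w').$$
Together with (12), this gives
$$\|z-h'\|\le\varepsilon(7+2|z|+2|h'|)\qquad\text{for }z=h,\ell.\tag{13}$$

We have $\varepsilon\le1/4$ and $\big||z|-|h'|\big|\le\|z-h'\|$. So (13) implies $|h'|\le3|\ell|+4$ and $|h|\le3|h'|+4$. Inserting these bounds in (13) yields $\|h-\ell\|\le C\varepsilon(1+|\ell|)$.

Finally, $f(u)\ge\lambda u-\log2$, so (12) gives $\max_wz_w\le\varepsilon(4+2|z|)$. Since $|\ell|\le\sigma_nL_\infty$, the lemma follows. ∎

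### 5.3 Compactness implies uniform convergence

Assume $\int^\infty dt/\psi(t)<\infty$. The substitution $u=\psi(t)$ and (9) give
$$I_k:=\int_k^\infty a_u\frac{du}u\le2\int_{\psi^{-1}(k)}^\infty\frac{dt}{\psi(t)}\longrightarrow0.$$
Since $a_u$ decreases, also $a_k\log k\le2I_{\sqrt k}\to0$. Hence $s=5\log k$ is allowed in Lemma 11 for large $k$, and then $\varepsilon=\sqrt{40a_k\log k}$.

For a tree distance matrix $\Gamma$, put
$$\omega^r_k(\Gamma)=\max_{i\le r}\ \min_{j,j'\le k+1}\tfrac12\big(\Gamma(i,j)+\Gamma(i,j')-\Gamma(j,j')\big),\qquad\omega_k=\sup_r\omega_k^r .$$
This is the largest distance from one of the first $r$ points to the subtree spanned by the first $k+1$. It is a continuous function of $\Gamma$.

Apply Lemma 10 with reference vertices $\eta^n_1,\dots,\eta^n_{k+1}$, and apply Lemma 11 to each pair of them. Since $\kappa\le\sqrt k$, the total failure probability is at most $Ck^{-2}+o(1)$. By (8) and the portmanteau theorem, for each fixed $r$, with probability at least $1-Ck^{-2}$,
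$$\max_{i,j\le r}|\Gamma_k(i,j)-\Gamma_\infty(i,j)|\le C\varepsilon\Big(1+\max_{i,j\le k+1}\Gamma_\infty(i,j)\Big)+2\omega_k^r(\Gamma_k)+2\omega_k^r(\Gamma_\infty).$$
Letting $r\to\infty$, we obtain
$$\mathbb P\Big(E_k>C\varepsilon(1+\operatorname{diam}\operatorname{shuff}G)+2\omega_k(\Gamma_k)+2\omega_k(\Gamma_\infty)\Big)\le Ck^{-2}.\tag{14}$$

Both $\Gamma_k$ and $\Gamma_\infty$ are ICRT distance matrices. We bound $\omega_k$ for such a matrix by the usual chaining argument for line-breaking constructions (compare [BR]). Let $R_m$ be the subtree spanned by the first $m+1$ points. The distance from any later sample point to $R_m$ has the law of $e_0$, with $m$ in place of $k$.

Put $k_j=k^{2^j}$ and $t_j=32a_{k_j}\log k_j$. For large $k$, Lemma 9(3) and a union bound show that $R_{k_{j+1}}$ lies within distance $t_j$ of $R_{k_j}$, except with probability at most $k_j^2(k_j^{-4}+q^{k_j})$. For $j\ge1$,
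$$a_{k_j}\log k_j\le2\int_{k_{j-1}}^{k_j}a_u\frac{du}u .$$
Summing over $j\ge0$ gives
$$\mathbb P(\omega_k>32a_k\log k+64I_k)\le Ck^{-2}.\tag{15}$$
Now (14), (15) and the Borel–Cantelli lemma give (4). The tree $\operatorname{shuff}G$ is compact, so $E_k\to0$ almost surely.

In the product of the compact trees $\operatorname{shuff}_kG$ and $\operatorname{shuff}G$, take the closure of $\{(i,i):i\ge1\}$. This is a correspondence of distortion at most $E_k$. Any subsequential limit of the empirical measures of the pairs $(i,i)$ is a coupling of the two mass measures, carried by this correspondence. The GHP bound follows.

### 5.4 Uniform convergence implies compactness

We work in the continuum, with arbitrary $\theta$. Let $S_k\subset G$ be the subtree spanned by $\rho,V_1,\dots,V_k$. We show that almost surely
$$\sup_{z\in G}d(z,S_k)\le3E_k.\tag{16}$$
Since $S_k$ is compact and $G$ is complete, $E_k\to0$ then forces $G$ to be compact.

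The $\eta_i$ are independent $\mu$-points, so almost surely $|\gamma_k-\gamma_\infty|\le E_k$ holds $\mu\otimes\mu$-almost everywhere. Let $B,B'$ be distinct branches with a common base $b\notin S_k$. They contain none of $V_1,\dots,V_k$, so $\gamma_k=d$ on $(B\cup B')^2$.

The restriction of $\gamma_\infty$ to $B\times B$ does not involve $r(B)$, which is an independent sample from $B$. By Fubini's theorem, almost surely, for almost every $x\in B$,
$$|\gamma_\infty(x,r(B))-d(x,r(B))|\le\operatorname*{ess\,sup}_{B\times B}|\gamma_\infty-d|\le E_k.$$
The same holds in $B'$. By (1) and (2), for almost every $(x,y)\in B\times B'$,
$$\begin{aligned}d(x,y)&\le\gamma_\infty(x,y)+E_k\\&\le\gamma_\infty(x,r(B))+\gamma_\infty(r(B'),y)+E_k\\&\le d(x,r(B))+d(r(B'),y)+3E_k .\end{aligned}$$
Since $\mu$ has full support, we may let $x\to r(B)$ and $y\to r(B')$. Thus every branch $B$ with base $b\notin S_k$ satisfies
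$$d(b,r(B))\le d(r(B),r(B'))\le3E_k.\tag{17}$$

Condition on $G$ and the $V_i$. Take $z\notin S_k$ in a countable dense subset of $G$, and a rational $0<\delta<d(z,S_k)/3$. The segment from $S_k$ to $z$ contains infinitely many branch points outside $S_k$ and within distance $\delta$ of it. Each is the base of a branch containing the ball of radius $\delta$ around $z$.

The marks of these branches fall in that ball independently, each with probability at least the mass of the ball, which is positive. Almost surely one of them does, and (17) then gives $d(z,S_k)\le3E_k+2\delta$. This proves (16) and completes the proof of Theorem 1. ∎

## 6. Proof of Corollary 2

For the Brownian CRT, $\psi(t)=t^2/2$ and $a_k=\sqrt{2/k}$, so Theorem 1 applies directly.

Let $1<\alpha<2$. By Wang [W, Theorem 1.1], the $\alpha$-stable tree is given by the line-breaking construction with $\theta_0=0$ and with $(\theta_i)_{i\ge1}$ the ranked jumps of a normalised stable excursion. Its cut tree is defined by cutting each branch point at rate equal to its local time $\theta_i$.

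Multiplying $\theta$ by a constant divides all distances in the tree, its shuffles and its cut tree by that constant. We may therefore condition on $\theta$, normalise it, and apply Theorem 1.

It remains to bound $\psi$ from below. By the Vervaat transform, the $\theta_i$ are the jumps of a stable bridge. On $[0,1/2]$ the law of this bridge is absolutely continuous with respect to that of the stable process [W, Section 2]. By the strong law for Poisson processes, almost surely the number of $\theta_i$ exceeding $1/t$ is at least a positive multiple of $t^\alpha$ for all large $t$.

Each such $\theta_i$ contributes at least $e^{-1}$ to $\psi(t)$. Hence $\int^\infty dt/\psi(t)<\infty$, and both $a_k$ and $I_k$ are $O(k^{1/\alpha-1})$ almost surely. The corollary follows from (3) and (4). ∎
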